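\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\mbA}{{\mathbb A}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lb}{\langle\!\langle}
\newcommand{\rb}{\rangle\!\rangle}
\newcommand{\das}{d_{\rm AS}}

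\title[A direct proof of the transverse index theorem]{A direct proof of the transverse index theorem for proper cocompact actions of Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Pflaum--Posthuma--Tang formula for the higher indices of an elliptic operator invariant under a proper cocompact action of a Lie groupoid. The two sides of the formula come from restricting one closed differential form to the two ends of a cylinder. The proof uses parametrices, Fourier inversion and Stokes' theorem, and assumes no index theorem.
\end{abstract}
\maketitle

\section*{Introduction}

Higher index theorems compute the numbers obtained by pairing the $K$-theoretic index of an elliptic operator with cocycles. Pflaum, Posthuma and Tang \cite[Thm.~3.1]{ppt} found such a theorem for every proper cocompact action of a Lie groupoid. The purpose of this article is to prove it by a direct calculation.

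To state it, let a Lie groupoid $\sfG\rightrightarrows M$ act properly and cocompactly on $\mu:Z\to M$, with cut-off density $c$. Let $D$ be an invariant elliptic differential operator along the fibers of $\mu$, and $\alpha$ a closed invariant $2k$-form along these fibers with values in the line bundle of transversal densities. Then
\[
\left<\alpha,\Ind_{\rm loc}(D)\right>_{\rm loc}
=\frac{1}{(2\pi i)^k}\int_{T^*_\mu Z}\pi^*\left<c,\alpha\right>\wedge\hat A(\calF^*)\wedge\ch(\sigma(D)).
\]
The closest earlier work follows three lines.
\begin{itemize}
\item[1)] The argument of \cite{ppt}, which builds on \cite{pptloc}, is the only one we know in this generality. An asymptotic symbol calculus is identified with a Fedosov quantization through the classification of star products. Traces and cup products on the two sides are compared, and the algebraic index theorem \cite{nt,nthol,ffs} is applied. Nonunimodular groupoids need a further argument.
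\item[2)] Connes and Moscovici \cite{cm} treat closed manifolds by a $K$-theoretic reduction to operators of Dirac type, followed by Getzler's calculus; see also \cite{mw}. Wang and Wang \cite{ww} extend the heat kernel computation to Dirac operators invariant under an almost connected Lie group.
\item[3)] Perrot \cite{perrot,perrot2} obtains the Todd form for general elliptic operators, and for groupoid actions, by comparing two cocycles of JLO type. They are built from the Wodzicki residue and abstract Dirac operators on a bimodule of formal symbols.
\end{itemize}

Our proof runs as follows. Pull $D$ back to every tangent space of every fiber by the exponential map. To a family of idempotents acting on the tangent spaces, together with a connection, we attach a closed form $\Ch(P,\nabla)$. There are two connections at hand. For the flat connection coming from the exponential map, $\Ch$ integrates against $\alpha$ to give exactly the index pairing. For the Levi-Civita connection and the operator with frozen coefficients, a Fourier transform gives exactly the right hand side, with $\hat A(\calF^*)$ appearing as the Jacobian of a linear substitution. Interpolating between the two cases proves the theorem.

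Thus deformation quantization, heat kernels, Bott periodicity and small-parameter asymptotics are not needed. The groupoid enters only through averaging and one application of Fubini's theorem, and unimodularity plays no role. From \cite{ppt} we take only definitions.

Several ingredients are borrowed. The algebraic shape of $\Ch$ and the identities which make it closed are those of the JLO cocycle \cite{jlo,gs}, in the version for connections with curvature due to Gorokhovsky \cite{gor}. Comparing a flat connection with a linear one is the principle of formal geometry behind \cite{nt,ffs}, and the freezing of coefficients is that of the tangent groupoid \cite[II.5]{connes}. The auxiliary variables $\chi,\eta$ come from the Mathai--Quillen description of the Thom form \cite{mq}. Similar Fourier transforms of traces occur in physics as charge densities \cite{oo}, and the Jacobian is a relative of the Atiyah--Bott denominator \cite{ab}. What appears to be new is the form $\Ch(P,\nabla)$ itself and its two exact evaluations.

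Section \ref{sec:prelim} fixes the definitions. The form $\Ch$ is constructed in Section \ref{sec:form} and evaluated in Section \ref{sec:index}, where the theorem is proved. Section \ref{sec:ex} contains two examples, one of which checks the constant independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant integration}
Throughout, $\sfG\rightrightarrows M$ is a Lie groupoid with Lie algebroid $\sfA$, acting properly and cocompactly on $Z$ along a surjective submersion $\mu$. The fibers of $\mu$ are the leaves of a foliation $\calF$ of dimension $r$, and $X$ denotes one of them. Forms, connections, operators and the differential $d$ on $Z$ are leafwise, and depend smoothly on the leaf. A form is \emph{twisted} if it has values in the orientation line of $T_\mu Z$.

Write $|W|$ for $|\bigwedge^{\rm top}W|$, and let $L=|T^*M|\otimes|\sfA|$, with its canonical $\sfG$-action \cite{elw}. On a $\sfG$-manifold $\mu:Y\to M$, a section $a$ of $\mu^*|\sfA^*|$ has the average
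\[
\bar a(y)=\int_{\sfG^{\mu(y)}}a(g^{-1}y).
\]
If $w$ is a leafwise density with values in $\mu^*L$, the contraction $aw=\left<a,w\right>$ is a density on $Y$. We fix a \emph{cut-off density} on $Z$, that is, a compactly supported section $c\geq0$ of $\mu^*|\sfA^*|$ with $\bar c=1$. For its existence, and for the background of the next lemma, see \cite{crme}.

\begin{lemma}\label{lem:int}
\begin{enumerate}[(i)]
\item Let $f_0,f_1:Y\to Z$ be equivariant maps. If $w$ is invariant and $(f_0^*c)w$ has compact support, then $\int_Y(f_0^*c)w=\int_Y(f_1^*c)w$.
\item If $\beta$ is an invariant twisted $(r-1)$-form on $Z$ with values in $\mu^*L$, then $\int_Zc\,d\beta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At an arrow of $\sfG\ltimes Y$ with end points $y,y'$, the two projections to $Y$ identify the line of densities with $|T_y^*Y|\otimes|\sfA^*_{\mu(y')}|$ and with $|T_{y'}^*Y|\otimes|\sfA^*_{\mu(y)}|$. By the definition of the action on $L$, the resulting isomorphism is the action of the arrow on $|T^*Y|\otimes\mu^*|\sfA|=|T^*_\mu Y|\otimes\mu^*L$. So for invariant $w$, inversion of arrows carries the density $a(y')b(y)w(y)$ to $a(y)b(y')w(y)$. Fubini's theorem gives
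\[
\int_Y\bar a\,b\,w=\int_Ya\,\bar b\,w .
\]
Taking $a=f_1^*c$ and $b=f_0^*c$ proves (i). The same identity holds when $a$ has coefficients in an equivariant vector bundle and $w$ in its dual. Since $\overline{dc}=d\bar c=0$, we get
\[
\int_Zc\,d\beta=-\int_Z\bar c\;dc\wedge\beta=-\int_Zc\;\overline{dc}\wedge\beta=0.\qedhere
\]
\end{proof}

Let $D$ be an invariant elliptic differential operator of order $m$ between equivariant bundles $E^+$ and $E^-$. Put $E=E^+\oplus E^-$, and let $\Pi$ be the projection onto $E^-$. Averaging with $c$ gives an invariant metric on $T_\mu Z$ and an invariant connection $\nabla^E$ commuting with $\Pi$. We write $R$ for the Riemann curvature and $R^E$ for the curvature of $\nabla^E$. By cocompactness we can scale the metric so that $\exp_z$ embeds the open unit ball $U_z\subset T_zX$ for every $z$.

\subsection{Parametrices and the index class}\label{sec:par}
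An operator has \emph{propagation} at most $\varepsilon$ if its kernel is supported within distance $\varepsilon$ of the diagonal. Kernels are densities in their second variable, and operators are properly supported.

We need one fact from elliptic theory, the parametrix construction \cite[\S18.1]{hor} with parameters. A smooth family of elliptic differential operators $D$ has a smooth family of pseudodifferential operators $Q$ such that $1-QD$ and $1-DQ$ have smooth kernels. The kernel of $Q$ is smooth off the diagonal, and over any open set it is unique up to a smooth kernel. Hence, by averaging with $c$ and cutting off the kernel, an invariant family has invariant parametrices of arbitrarily small propagation.

With $S=1-QD$, put
\begin{equation}\label{eq:P}
P=P(D,Q)=\begin{pmatrix}S\\ D\end{pmatrix}\begin{pmatrix}S&(1+S)Q\end{pmatrix},\qquad K=P-\Pi .
\end{equation}
The product of the two factors in the opposite order is $1$, so $P^2=P$. The operator $K$ is smoothing, with at most three times the propagation of $Q$. The localized index $\Ind_{\rm loc}(D)$ is the class $[P]-[\Pi]$, for invariant $Q$ of arbitrarily small propagation.

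The same formula describes the class of the principal symbol $\sigma=\sigma(D)$ on $\pi:T^*_\mu Z\to Z$. Let $q_1$ be $\sigma^{-1}$ times a smooth function of $|\xi|$ which is $0$ near $0$ and $1$ for $|\xi|\geq1$, and put $p_1=P(\sigma,q_1)$. For $|\xi|\geq1$ we have $p_1=\Pi$. The column in \eqref{eq:P} is an isomorphism from $\pi^*E^+$ to the range of $p_1$ which equals $\sigma$ there. So $[p_1]-[\Pi]$ is the symbol class, and we use the representatives
\begin{equation}\label{eq:char}
\begin{split}
\ch(\sigma(D))&=\tr\Big(p_1\exp\frac{(p_1\nabla^Ep_1)^2}{2\pi i}\Big)-\tr\Big(\Pi\exp\frac{R^E}{2\pi i}\Big),\\
\hat A(\calF^*)&=\pi^*\det\frac{R/4\pi i}{\sinh(R/4\pi i)}=\pi^*\det\frac{R/2\pi i}{1-e^{-R/2\pi i}} .
\end{split}
\end{equation}
Here $\calF^*$ is the foliation by the symplectic manifolds $T^*X$, whose complex tangent bundle is $\pi^*TX\otimes\C$. The last equality holds because $\tr R=0$. We orient $T^*X$ by $dz^1d\xi_1\cdots dz^rd\xi_r$.

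\subsection{The index pairing}\label{sec:pair}
An \emph{$n$-cochain} is the germ along the diagonal of a smooth invariant $L$-valued function $\varphi(y_0,\dots,y_n)$ of $n+1$ points in one leaf. The Alexander--Spanier differential $\das$ is the alternating sum over omitted points. The map $\lambda\varphi=(d_{y_1}\cdots d_{y_n}\varphi)|_{\rm diagonal}$ is a chain map to the invariant $\mu^*L$-valued forms, whose cohomology is $H^\bullet_\calF(Z;\mu^*L)^\sfG$. Put
\[
W_n(y)=\tr\big(K(y_n,y_0)K(y_0,y_1)\cdots K(y_{n-1},y_n)\big).
\]
The number $\left<\alpha,\Ind_{\rm loc}(D)\right>_{\rm loc}$ is defined as the integral
\begin{equation}\label{eq:pair}
\left<\varphi,P\right>=(-1)^k\frac{(2k)!}{k!}\int c(y_0)\,\varphi(y)\,W_{2k}(y)
\end{equation}
over the $(2k+1)$-fold fibered product of $Z$. Here $\varphi$ is a cocycle with $[\lambda\varphi]=\alpha$, taken antisymmetric as in \cite{cm}, and $P$ has sufficiently small propagation.

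There is a convenient choice of $\varphi$. For nearby points $y_0,\dots,y_n\in X$ and $s$ in the standard simplex $\Delta^n$, consider the vector field
\begin{equation}\label{eq:b}
b(z,s,y)=\sum_{j=0}^ns_j\exp_z^{-1}(y_j)\in T_zX .
\end{equation}
Near the $y_j$ its derivative in $z$ is close to $-1$. By the implicit function theorem it has a unique zero $z=\gamma_y(s)$ there, the center of mass \cite{karcher}. The required closeness is uniform by cocompactness. For an $n$-form $\beta$ put
\[
(I\beta)(y)=\int_{\Delta^n}\gamma_y^*\beta ,
\]
where $\Delta^n$ carries the volume form $ds=ds_1\cdots ds_n$. The next lemma is standard, and serves only to show that the choice of $\varphi$ does not matter.

\begin{lemma}\label{lem:rep}
Let $\alpha$ be a closed invariant $\mu^*L$-valued $2k$-form. Then $I\alpha$ is an antisymmetric cocycle with $\lambda I\alpha=\alpha$. Any antisymmetric cocycle $\varphi$ with $[\lambda\varphi]=[\alpha]$ satisfies $\left<\varphi,P\right>=\left<I\alpha,P\right>$ for $P$ of sufficiently small propagation.
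\end{lemma}

\begin{proof}
The simplices $\gamma_y$ are compatible with faces, permutations and the action. In coordinates centered at $y_0$ we have $\gamma_y(s)=\sum s_jy_j+O(|y|^2)$. This gives the first claim.

Consider the double complex of invariant germs of forms in $z$ depending on further points $y_0,\dots,y_p$. Its rows resolve the forms, with the contraction $h$ which sets the last point equal to $z$, up to sign. Its columns resolve the cochains, by the Poincar\'e lemma along geodesics from $y_0$. The resulting isomorphism in cohomology is $\pm h(dh)^n=\pm\lambda$. Hence $\varphi-I\alpha=\das\psi$, and we may antisymmetrize $\psi$.

Now $\das\psi$ is the sum of the cyclic shifts of $\psi(y_1,\dots,y_{2k})$ in $y_0,\dots,y_{2k}$, and by Lemma \ref{lem:int}(i) we may evaluate $c$ at any vertex. So $\left<\das\psi,P\right>$ is a multiple of
\[
\int c(y_1)\,\psi(y_1,\dots,y_{2k})\tr\big(K^2(y_{2k},y_1)K(y_1,y_2)\cdots K(y_{2k-1},y_{2k})\big).
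\]
Substitute $K^2=K-\Pi K-K\Pi$. The cyclic shift of $2k$ variables is odd, so the first term vanishes and the other two cancel.
\end{proof}

\section{The character form}\label{sec:form}

In this section $B$ is a leaf $X$ or the cylinder $X\times[0,1]$. Let $\calH$ be the bundle over $B$ whose fiber at $z$ or $(z,t)$ is $C^\infty(U_z;E_z)$. We compute in a local orthonormal frame of $TX$ and local frames of $E^\pm$. The coordinates $x=(x^1,\dots,x^r)$ of $T_zX$ act on $\calH$ by multiplication.

Introduce a variable $\eta\in\R^r$, and odd variables $\chi_1,\dots,\chi_r$ which anticommute with each other and with $1$-forms. All commutators are graded. The Berezin integral $\calB$ sends $\beta\,\chi_r\cdots\chi_1$ to the form $\beta$ and kills terms of lower degree in $\chi$. Thus
\begin{equation}\label{eq:ber}
\calB\big(e^{\theta\cdot\chi}\big)=\theta^1\wedge\dots\wedge\theta^r\qquad\text{for $1$-forms }\theta^1,\dots,\theta^r .
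\end{equation}

\subsection{The trace}
A \emph{word} is a product
\[
T=q\;a_0e^{-is_0\eta\cdot x}\,a_1e^{-is_1\eta\cdot x}\cdots a_ne^{-is_n\eta\cdot x},\qquad s\in\Delta^n .
\]
Here $q$ is a polynomial in $\eta,\chi$ whose coefficients are forms on $B$, and each $a_j$ is a smooth family of differential or smoothing operators. At least one $a_j$ must be smoothing, and the propagations must add up to less than $1/4$. Choose a compactly supported smooth function $\rho(x)$ equal to $1$ for $|x|\leq1/4$, and define on sums of words
\[
\tau(T)=\frac1{(2\pi i)^r}\int_{\R^r}\calB\Tr(\rho T)\,d\eta .
\]

\begin{lemma}\label{lem:trace}
The integrand is a Schwartz function of $\eta$, smoothly in all parameters. The form $\tau(T)$ depends only on the restrictions of the kernels of the $a_j$ to the ball $|x|<1/4$, and not on $\rho$. If a word is split as $T'T''$, then $\tau([T',T''])=0$. The same holds with $T_zX$ in place of $U_z$.
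\end{lemma}

\begin{proof}
Moving a differential operator past an exponential only produces polynomials in $s_j\eta$. So we may absorb the differential operators and assume that all $a_j$ are smoothing. With $\bar x=\sum s_jx_j$ we then have
\[
\Tr(\rho T)=q\int e^{-i\eta\cdot\bar x}\rho(x_n)\tr\big(a_0(x_n,x_0)a_1(x_0,x_1)\cdots a_n(x_{n-1},x_n)\big).
\]
Use $\bar x$ and the differences $x_j-x_0$ as coordinates, and integrate over the differences. The result is $q\hat f(\eta)$ with $f(\bar x)$ smooth and compactly supported. Its integral over $\eta$ is a combination of derivatives of $f$ at $\bar x=0$. This involves only points with $|x_j|<1/4$, because the $x_j$ are less than $1/4$ apart and $\bar x$ lies in their convex hull.

In particular, inserting a second $\rho$ does not change $\tau$. The trace property now follows from $\Tr[\rho T',\rho T'']=0$.
\end{proof}

\subsection{A closed form}
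Fix $\varepsilon>0$ with $(2r+3)\varepsilon<1/4$.

\begin{definition}
An \emph{admissible pair} $(P,\nabla)$ over $B$ consists of
\begin{enumerate}[(i)]
\item a smooth family of idempotents $P$ on $\calH$ such that $P-\Pi$ is smoothing, of propagation at most $\varepsilon$;
\item a connection $\nabla$ on $\calH$ which commutes with $\Pi$ and is locally $d+\Gamma$, where $\Gamma$ is a $1$-form with values in differential operators.
\end{enumerate}
\end{definition}

Given such a pair, let $\omega$ be the Levi-Civita connection matrix and put
\begin{equation}\label{eq:theta}
\Theta=-i\eta\cdot x+i\chi\cdot\big([\nabla,x]+\omega x\big)+\nabla^2,\qquad
u=[\nabla,P]-i\chi\cdot[x,P].
\end{equation}
The operator $\Theta+i\eta\cdot x$ has nilpotent coefficients. So the equation $\partial_sT_s=\Theta T_s$, $T_0=1$, has a unique solution $e^{s\Theta}$, given by a finite Duhamel series. It is $e^{-is\eta\cdot x}$ times a differential operator depending polynomially on $s$ and $\eta$. By uniqueness it is a one-parameter group, and commutes with everything that commutes with $\Theta$. Define
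\[
\lb a_0,\dots,a_n\rb=\int_{\Delta^n}\tau\big(a_0e^{s_0\Theta}\cdots a_ne^{s_n\Theta}\big)\,ds .
\]
Writing $u^{[n]}$ for $n$ consecutive entries $u$, we define the \emph{character form}
\begin{equation}\label{eq:Ch}
\Ch(P,\nabla)=\lb P-\Pi\rb+\sum_{k\geq1}\frac{(2k)!}{k!}\,\lb P-\tfrac12,u^{[2k]}\rb .
\end{equation}
There are at most $2r+1$ odd generators, so terms with more than $2r+1$ entries $u$ vanish. The sum is therefore finite, and our choice of $\varepsilon$ ensures that $\tau$ is applied only to sums of words, here and below.

\begin{proposition}\label{prop:closed}
Formula \eqref{eq:Ch} defines a closed twisted form on $B$.
\end{proposition}

\begin{proof}
Both $x$ and $[\nabla,x]+\omega x$ transform as vectors. A change of orthonormal frame therefore amounts to an orthogonal transformation of $\eta$ and $\chi$, which multiplies $\tau$ by its determinant. So $\Ch(P,\nabla)$ is a globally defined twisted form.

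The term containing $\omega$ is removed by the translation $\eta_l\mapsto\eta_l+\sum_j\chi_j\omega^j_l$. A nilpotent translation, defined by its finite Taylor series, does not change the integral of a Schwartz function. Hence \emph{in any one frame we may compute with $\omega=0$}. Then
\[
\Theta=\mbA^2,\qquad u=[\mbA,P],\qquad\text{where}\quad\mbA=\nabla+\eta\cdot\partial_\chi-i\chi\cdot x .
\]
Since $\calB\partial_\chi=0$ and $\tau$ kills commutators with $\Gamma-i\chi\cdot x$, we have $d\tau(T)=\tau([\mbA,T])$. Also $[\mbA,e^{s\Theta}]=0$. In particular $d\lb P-\Pi\rb=\lb u\rb$.

Put $F=P-\frac12$, so that $F^2=\frac14$, $Fu+uF=0$ and $[\mbA,u]=[\Theta,F]$. For $n=2k\geq2$,
\[
d\lb F,u^{[n]}\rb=\lb u^{[n+1]}\rb+\sum_{j=1}^n(-1)^{j-1}\lb F,u^{[j-1]},[\Theta,F],u^{[n-j]}\rb .
\]
Apply the identity
\[
\int_0^se^{v\Theta}[\Theta,F]e^{(s-v)\Theta}dv=e^{s\Theta}F-Fe^{s\Theta}.
\]
It deletes the entry $[\Theta,F]$, and multiplies $F$ into the cyclically next entry with a plus sign and into the previous entry with a minus sign. The terms containing $Fu$ and $uF$ cancel in pairs. Each of $j=1$ and $j=n$ leaves one term $-\lb F^2,u^{[n-1]}\rb$.

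Next, $\lb1,u^{[n-1]}\rb$ is the integral defining $\lb u^{[n-1]}\rb$ with an extra weight $s_{n-2}$. As $n-1$ is odd, the unweighted integrand is cyclically symmetric in $s_0,\dots,s_{n-2}$. So the weight may be replaced by $1/(n-1)$, and
\[
d\lb F,u^{[2k]}\rb=\lb u^{[2k+1]}\rb-\frac1{2(2k-1)}\lb u^{[2k-1]}\rb .
\]
The ratio of $(2k)!/k!$ to $(2k-2)!/(k-1)!$ is $2(2k-1)$. Therefore $d\Ch(P,\nabla)$ telescopes to zero.
\end{proof}

\begin{remark}\label{rem:fin}
Let $p$ be an idempotent endomorphism of a vector bundle of finite rank, with any connection $\nabla$. Take $\tau=\tr$, $\Theta=\nabla^2$, $u=[\nabla,p]$ and $\Pi=0$ in \eqref{eq:Ch}, and call the result $C(p,\nabla)$. The computation above, with $\mbA=\nabla$, shows that this form is closed. If $[\nabla,p]=0$, it equals $\tr(p\,e^{\nabla^2})$.
\end{remark}

\section{The index theorem}\label{sec:index}

\begin{theorem}[Pflaum--Posthuma--Tang]\label{thm:main}
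For every proper cocompact action of a Lie groupoid $\sfG$ on $Z$, every invariant elliptic differential operator $D$ and every $\alpha\in H^{2k}_\calF(Z;\mu^*L)^\sfG$,
\[
\left<\alpha,\Ind_{\rm loc}(D)\right>_{\rm loc}
=\frac{1}{(2\pi i)^k}\int_{T^*_\mu Z}\pi^*\left<c,\alpha\right>\wedge\hat A(\calF^*)\wedge\ch(\sigma(D)).
\]
\end{theorem}

We show that \eqref{eq:pair} has this value for every invariant parametrix of sufficiently small propagation, so independence of the parametrix is not assumed.

\begin{remark}
The factor $(-1)^k(2k)!/k!$ in \eqref{eq:pair} belongs to the Chern character of an idempotent. In \cite[\S2.2]{ppt} the pairing is identified with the Chern character pairing of \cite[\S1.3]{pptloc}, which has this factor, although the integral displayed in \cite{ppt} omits it. Section \ref{sec:transl} shows that it is needed. The sign depends on conventions: replacing $2\pi i$ by $-2\pi i$ in \eqref{eq:char} and orienting by $d\xi_1dz^1\cdots d\xi_rdz^r$ multiplies the right hand side by $(-1)^k$.
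\end{remark}

\subsection{The flat connection}
Use $(z,x)\mapsto(z,\exp_zx)$ and radial parallel transport to identify sections of $\calH$ over $X$ with sections $f(z,y)\in E_y$ defined near the diagonal of $X\times X$. The derivative $d_z$ at fixed $y$ is then a flat connection $\nabla^1$ on $\calH$. Its connection forms are differential operators of order one.

\begin{proposition}\label{prop:flat}
Let $P$ be the idempotent \eqref{eq:P}. Let $(P^1,\nabla^1)$ be an admissible pair over $X$ such that $P^1_z$ agrees with the pull-back of $P$ by $\exp_z$ on $|x|<1/4$. If $\varepsilon$ and the propagation of $P$ are small enough, then for every compactly supported $2k$-form $\beta$ on $X$,
\[
\int_X\beta\wedge\Ch(P^1,\nabla^1)=(-1)^k\frac{(2k)!}{k!}\int_{X^{2k+1}}(I\beta)\,W_{2k}.
\]
\end{proposition}

\begin{proof}
By a partition of unity we may work in one frame, with $\omega=0$. Transport all operators from $U_z$ to $X$, which does not change traces. Then $\nabla^1$ becomes $d_z$, and $x$ becomes multiplication by $\exp_z^{-1}(y)$. By Lemma \ref{lem:trace} we may replace $P^1_z$ by $P$, which does not depend on $z$. So
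\[
\Theta=-i\eta\cdot x+i\chi\cdot d_zx,\qquad u=-i\chi\cdot[x,K],
\]
and $\Theta$ is a multiplication operator.

Write out the bracket in \eqref{eq:Ch} with $n$ entries $u$ as an integral of kernels over $y_0,\dots,y_n$. Put $x_j=\exp_z^{-1}(y_j)$ and $\kappa_j=i\chi\cdot(x_j-x_0)$. The $j$-th entry $u$ has kernel $(\kappa_j-\kappa_{j-1})K(y_{j-1},y_j)$, and these odd factors multiply to $\kappa_1\cdots\kappa_n$. For $n>0$ this product vanishes on $y_n=y_0$, so the first entry $P-\frac12$ may be replaced by $K$. The exponentials multiply to $e^{-i\eta\cdot b+i\chi\cdot d_zb}$, with $b$ as in \eqref{eq:b}. Finally, as $n$ is even,
\[
\kappa_1\cdots\kappa_n\,ds=(-1)^{n/2}\prod_{j=1}^n(\kappa_j\,ds_j),
\]
and the last product is the component of $e^{i\chi\cdot d_sb}$ of top degree on $\Delta^n$. With $db=d_zb+d_sb$, Fourier inversion and \eqref{eq:ber} give
\[
\frac1{(2\pi i)^r}\int_{\R^r}\calB\,e^{-i\eta\cdot b+i\chi\cdot db}\,d\eta=(-1)^r\delta(b)\,db^1\wedge\dots\wedge db^r .
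\]
The bracket is therefore the following form of degree $r-n$ on $X$:
\[
(-1)^{n/2}\int_{X^{n+1}}W_n(y)\int_{\Delta^n}(-1)^r\delta(b)\,db^1\wedge\dots\wedge db^r .
\]

Only $n=2k$ contributes to the integral against $\beta$. On the support of the integrand all $|x_j|\leq(2r+3)\varepsilon$, so $z=\gamma_y(s)$ if $\varepsilon$ is small. There $b$ is a submersion in $z$ as well as in $y$, and we may integrate over $(z,s)$ first. Since $(-b,s)$ are positively oriented coordinates near this set,
\[
\int_{X\times\Delta^n}\beta\wedge(-1)^r\delta(b)\,db^1\wedge\dots\wedge db^r=\int_{\Delta^n}\gamma_y^*\beta=(I\beta)(y).\qedhere
\]
\end{proof}

\subsection{The linear connection}
The connections on $TX$ and $E$ induce a second connection on $\calH$,
\[
\nabla^0=\nabla^E-(\omega x)\cdot\partial_x,\qquad(\nabla^0)^2=R^E-(Rx)\cdot\partial_x .
\]
Multiply the convolution kernel of $q_1(z,-i\partial_x)$ by a radial function which equals $1$ near $0$ and is supported in $|x|\leq\varepsilon/3$. This gives an invariant parametrix $Q^0_z=q_0(z,-i\partial_x)$ of $\sigma(z,-i\partial_x)$ on $T_zX$, and $q_0-q_1$ is Schwartz in $\xi$. The associated idempotent is $p_0(z,-i\partial_x)$, where $p_0=P(\sigma,q_0)$.

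\begin{proposition}\label{prop:lin}
Let $(P^0,\nabla^0)$ be an admissible pair over $X$ such that $P^0_z$ agrees with $p_0(z,-i\partial_x)$ on $|x|<1/4$. Then
\[
\Ch(P^0,\nabla^0)=\frac1{(2\pi i)^r}\det\Big(\frac{R}{1-e^{-R}}\Big)\wedge\pi_*\Big(C(p_0,\nabla^E)-\tr\big(\Pi e^{R^E}\big)\Big),
\]
where $\pi_*$ is integration over the fibers of $T^*X$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:trace} we may work with $p_0(z,-i\partial_x)$ on all of $T_zX$. Note that $[\nabla^0,x]+\omega x=0$. The Fourier transform turns $x$ into $i\partial_\xi$ and commutes with rotations. So it turns \eqref{eq:theta} into
\[
\Theta=(\eta-R\xi)\cdot\partial_\xi+R^E,\qquad u=[\nabla^0,p_0]+\chi\cdot\partial_\xi p_0 .
\]
Thus $e^{s\Theta}$ is $e^{sR^E}$ times the pull-back by the affine flow
\[
\phi_s(\xi)=\xi+J_s(\eta-R\xi),\qquad J_s=\frac{1-e^{-sR}}{R}.
\]
Functions of the nilpotent matrix $R$ are defined by Taylor expansion. The substitution made below is valid for small numerical matrices, hence also for $R$.

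Let $T=a_0e^{s_0\Theta}\cdots a_ne^{s_n\Theta}$ be one of the products in \eqref{eq:Ch}. Each $a_j$ is now multiplication by a function of $\xi$. It is Schwartz up to a constant, and at least one $a_j$ is Schwartz. We have $Tf=g\cdot(f\circ\phi_1)$, where
\[
g=a_0(\xi)\,e^{s_0R^E}a_1(\phi_{s_0}\xi)\,e^{s_1R^E}\cdots a_n(\phi_{s_0+\dots+s_{n-1}}\xi)\,e^{s_nR^E}.
\]
Multiplication by $\rho$ becomes convolution with a Schwartz function $h$ of integral $\rho(0)=1$. So $T\rho$ has the Schwartz kernel $g\,h(\phi_1\xi-\xi')$. Its restriction to the diagonal is Schwartz in $(\xi,\eta)$. Substituting $w=J_1(\eta-R\xi)$ for $\eta$, we find
\[
\int\Tr(\rho T)\,d\eta=\iint\tr(g)\,h\big(J_1(\eta-R\xi)\big)\,d\xi\,d\eta=\frac1{\det J_1}\iint\tr(g)\,h(w)\,d\xi\,dw .
\]
By Lemma \ref{lem:trace}, $\tau(T)$ is unchanged if $\rho(x)$ is replaced by $\rho(x/N)$, which replaces $h(w)$ by $N^rh(Nw)$. The function $\int\tr(g)\,d\xi$ of $w$ is smooth and of polynomial growth, so letting $N\to\infty$ evaluates it at $w=0$. There $\phi_s\xi=\xi$ for all $s$. Hence
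\[
\tau(T)=\frac1{(2\pi i)^r\det J_1}\,\calB\int\tr\big(a_0(\xi)e^{s_0R^E}\cdots a_n(\xi)e^{s_nR^E}\big)\,d\xi .
\]
Finally, identify $\chi$ with the vertical coframe $d\xi+\omega\xi$ of $T^*X$. Then $u$ becomes the covariant derivative $[\nabla^E,p_0]$ on $T^*X$, and $\calB\int d\xi$ becomes $\pi_*$ for our orientation. Summing the terms of \eqref{eq:Ch} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Represent $\alpha$ by a closed invariant form. Fix $\varepsilon$ small enough for Proposition \ref{prop:flat}, and let $P=P(D,Q)$ for an invariant parametrix $Q$.

\subsubsection*{Step 1: The deformation}
Write the pull-back of $D$ to $U_z$ as $\sum a_\nu(z,x)(-i\partial_x)^\nu$. For $0\leq t\leq1$ put
\[
D_{z,t}=\sum_{|\nu|\leq m}t^{m-|\nu|}a_\nu(z,tx)(-i\partial_x)^\nu,\qquad
\nabla=(1-t)\nabla^0+t\nabla^1+dt\,\partial_t .
\]
The $D_{z,t}$ form a smooth invariant family of elliptic operators on the balls $U_z$, and $D_{z,0}=\sigma(z,-i\partial_x)$. Choose a smooth invariant family of parametrices $Q_{z,t}$ of propagation at most $\varepsilon/3$.

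Let $Q^1_z$ be the pull-back of $Q$, and let $\zeta$ be a smooth radial function of compact support in the unit ball, equal to $1$ for $|x|\leq1/2$. Add to $Q_{z,t}$ the smoothing operator
\[
(1-t)\,\zeta(Q^0_z-Q_{z,0})\zeta+t\,\zeta(Q^1_z-Q_{z,1})\zeta .
\]
If the propagation of $Q$ is small enough, the bound $\varepsilon/3$ persists, uniformly in $z$ by cocompactness. The idempotents $P^t_z=P(D_{z,t},Q_{z,t})$ and the connection $\nabla$ then form an admissible pair over each $X\times[0,1]$. Its two ends satisfy the hypotheses of Propositions \ref{prop:flat} and \ref{prop:lin}.

All these data are invariant and smooth in the leaf. So their character forms constitute an invariant twisted form on $Z\times[0,1]$, closed by Proposition \ref{prop:closed}. Integrating over $t$ shows that its two ends differ by $d$ of an invariant form. Lemma \ref{lem:int}(ii) gives
\begin{equation}\label{eq:ends}
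\int_Zc\alpha\wedge\Ch(P^1,\nabla^1)=\int_Zc\alpha\wedge\Ch(P^0,\nabla^0).
\end{equation}

\subsubsection*{Step 2: The analytic side}
Apply Proposition \ref{prop:flat} to $\beta=c\alpha$ on each leaf and integrate over $M$. The left hand side of \eqref{eq:ends} becomes
\[
(-1)^k\frac{(2k)!}{k!}\int_y\int_{\Delta^{2k}}c(\gamma_y(s))\;\gamma_y^*\alpha\;W_{2k}(y).
\]
The density $\gamma_y^*\alpha\,W_{2k}(y)$ on the space of pairs $(y,s)$ is invariant. By Lemma \ref{lem:int}(i) we may replace $c(\gamma_y(s))$ by $c(y_0)$. The result is $\left<I\alpha,P\right>$, which is the index pairing by Lemma \ref{lem:rep}.

\subsubsection*{Step 3: The topological side}
On $T^*_\mu Z\times[0,1]$ consider the idempotent and the connection
\[
p_t=P\big(\sigma,(1-t)q_0+tq_1\big),\qquad\nabla'=\nabla^E+t(2p_1-1)[\nabla^E,p_1]+dt\,\partial_t .
\]
The form $C(p_t,\nabla')-\tr(\Pi e^{R^E})$ is invariant and Schwartz in $\xi$, and it is closed by Remark \ref{rem:fin}. At $t=1$ the connection is $p_1\nabla^Ep_1+(1-p_1)\nabla^E(1-p_1)$, which commutes with $p_1$. Apply $\pi_*$ and Lemma \ref{lem:int}(ii) to this form. Together with Proposition \ref{prop:lin}, this turns the right hand side of \eqref{eq:ends} into
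\[
\frac1{(2\pi i)^r}\int_{T^*_\mu Z}\pi^*\Big(c\alpha\wedge\det\frac R{1-e^{-R}}\Big)\wedge\Big(\tr\big(p_1e^{(p_1\nabla^Ep_1)^2}\big)-\tr\big(\Pi e^{R^E}\big)\Big).
\]
Only terms containing $r-k$ curvature factors contribute. Dividing each curvature by $2\pi i$, as in \eqref{eq:char}, therefore changes the constant to $(2\pi i)^{-k}$. This proves Theorem \ref{thm:main}. \qed

\begin{remark}
In \cite{ppt} a class in $H^{2k}_{\rm diff}(\sfG;L)$ is paired with $\Ind(D)$ by means of a globally defined invariant cocycle $\varphi$, and its van Est image is $[\lambda\varphi]$. The index formula for groupoid cohomology classes is thus the case $\alpha=[\lambda\varphi]$ of the theorem.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Closed manifolds}
Let $\sfG$ be the trivial group, so that $Z$ is a closed manifold and $c=1$. Theorem \ref{thm:main} is then the localized index theorem of \cite{cm} for differential operators. For $\alpha=1$ its left hand side is $\Tr K$, the Fredholm index of $D$. So the cohomological Atiyah--Singer formula for differential operators is a consequence of the argument.

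\subsection{Translation invariant operators}\label{sec:transl}
Let $\sfG=\R^r$ act on itself, with $r=2k>0$. Take $D=\sigma(-i\partial)$, $P=p_0(-i\partial)$ and $\alpha=dz^1\cdots dz^r$. Then
\[
(I\alpha)(y)=\frac1{r!}\det(y_1-y_0,\dots,y_r-y_{r-1}).
\]
The kernel $(y'-y)K(y,y')$ has symbol $-i\partial_\xi p_0$. So \eqref{eq:pair} can be computed directly:
\[
\left<I\alpha,P\right>=\frac{(-1)^k(-i)^r}{k!\,(2\pi)^r}\int_{\R^r}\tr\big((p_0-\Pi)(dp_0)^r\big)
=\frac1{k!\,(2\pi)^r}\int_{\R^r}\tr\big(p_1(dp_1)^r\big).
\]
The second equality uses Stokes' theorem and the homotopy $p_t$. The right hand side of Theorem \ref{thm:main} is the last integral multiplied by $(-1)^k/\big(k!\,(2\pi i)^{2k}\big)$, where the sign comes from the orientation. The two constants agree.

\end{document}
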